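\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{A short proof of the Pach--Tomon theorem\\ on disjointness graphs of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
In the \emph{disjointness graph} of a family of curves, two curves are adjacent when they have no point in common. Pach and Tomon determined how large the chromatic number of such a graph can be, given its clique number $k$, for two kinds of $x$-monotone curves. The answer is $\binom{k+1}{2}$ for curves starting on the $y$-axis, and $\frac{k+1}{2}\binom{k+2}{3}$ for curves meeting the $y$-axis.

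We give a short, self-contained proof of both results. The extremal families come from one explicit formula, applied to Zykov's triangle-free graphs. Our proof of the second upper bound does not use the axis. Hence, $\frac{k+1}{2}\binom{k+2}{3}$ is also the exact answer for arbitrary $x$-monotone curves, which settles a problem of Pach and Tomon.
\end{abstract}

\section{Introduction}

Let $\mathcal{C}$ be a family of sets in the plane. Its \emph{disjointness graph} has vertex set $\mathcal{C}$, and its edges are the pairs of disjoint members of $\mathcal{C}$. We write $\omega(G)$ for the clique number and $\chi(G)$ for the chromatic number of a graph $G$, and we put $[n]=\{1,\dots,n\}$.

\paragraph{Bounding functions.} A function $f$ is \emph{$\chi$-bounding} for a class of graphs if $\chi(G)\le f(\omega(G))$ holds throughout the class. In geometry, the search for such functions goes back to the work of Asplund and Gr\"unbaum~\cite{AG} on rectangles. For general curves, no such function exists, either for intersection graphs (Pawlik \emph{et al.}~\cite{Paw}) or for disjointness graphs (Pach, Tardos, and T\'oth~\cite{PTT}).

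\paragraph{Monotone curves.} An \emph{$x$-monotone curve} is the graph of a continuous real function on a compact interval. It is \emph{grounded} if the left endpoint of this interval is $0$. Larman \emph{et al.}~\cite{LMPT} and Pach and T\"or\H{o}csik~\cite{PaT} showed that $k^4$ is $\chi$-bounding for disjointness graphs of $x$-monotone curves. Twenty-five years later, Pach and Tomon~\cite{PT} proved that the exponent cannot be lowered. They found the optimal function for grounded curves and for curves meeting a vertical line. For unrestricted $x$-monotone curves, they obtained the upper bound $k^2\binom{k+1}{2}$ and asked for the exact value.

Their lower bounds take several steps. They characterize the relevant graphs as ``magical'' and ``double-magical'' ordered graphs, describe the magical closure of a graph, apply this closure to a random graph, and delete the unwanted triangles. The clique number is then bounded by an inductive case analysis, separately for the two kinds of curves.

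Recently, Cames van Batenburg \emph{et al.}~\cite{CCC} proved that a union of $d$ comparability graphs with clique number $k$ can have chromatic number $k^d$. They follow the outline of~\cite{PT}, but start from a properly colored graph of large girth and prescribed chromatic number instead of a random graph. They also report, without giving it, a non-probabilistic proof of the combinatorial form of the grounded construction of~\cite{PT}.

\paragraph{Our results.} We prove the following four theorems from first principles. Theorems~\ref{upper1}, \ref{lower1}, and~\ref{lower2} are due to Pach and Tomon, and so is Theorem~\ref{upper2} in the case where some vertical line meets all the curves.

\begin{theorem}\label{upper1}
If a disjointness graph of grounded $x$-monotone curves has clique number $k$, then its chromatic number is at most $\binom{k+1}{2}$.
\end{theorem}

\begin{theorem}\label{lower1}
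For each $k\ge 2$, some finite family of grounded $x$-monotone curves has a disjointness graph with clique number $k$ and chromatic number $\binom{k+1}{2}$.
\end{theorem}

\begin{theorem}\label{upper2}
If a disjointness graph of $x$-monotone curves has clique number $k$, then its chromatic number is at most $\frac{k+1}{2}\binom{k+2}{3}$.
\end{theorem}

\begin{theorem}\label{lower2}
For each $k\ge 2$, some finite family of $x$-monotone curves, all meeting the $y$-axis, has a disjointness graph with clique number $k$ and chromatic number $\frac{k+1}{2}\binom{k+2}{3}$.
\end{theorem}

Theorems~\ref{upper2} and~\ref{lower2} together answer the question mentioned above.

\begin{corollary}
The optimal $\chi$-bounding function for disjointness graphs of $x$-monotone curves is $f(k)=\frac{k+1}{2}\binom{k+2}{3}$.
\end{corollary}

The main simplification is that the curves are written down directly (Lemma~\ref{realize}). We need no characterization of disjointness graphs, no closure operation, no probability, and no graphs of large girth. What remains is a question about sequences of intervals, which is settled for both kinds of curves by one direct count.

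Several ingredients are borrowed. Our coloring is a rearrangement of the one that Pach and Tomon use for curves meeting a vertical line. The intervals of Section~\ref{sect:intervals} are their lexicographic point configuration in other coordinates. The idea that an unwanted triangle forces two different paths with the same ends is also theirs. Starting from a fixed colored graph is the approach of~\cite{CCC}. The graph we start from is Zykov's~\cite{Z}, with an orientation whose unique path property was exploited in~\cite{KT,CHMS,BDW}. Our formula for the curves adapts the classical representation of partial orders by graphs of functions~\cite{GRU}.

The upper bounds are proved in Section~\ref{sect:upper}. Section~\ref{sect:curves} turns sequences of intervals into families of curves, and Section~\ref{sect:intervals} supplies the sequences needed for Theorems~\ref{lower1} and~\ref{lower2}. We close with a few remarks.

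\section{Stacks of curves\\--Proofs of Theorems~\ref{upper1} and~\ref{upper2}}\label{sect:upper}

Both the colorings and the constructions are indexed by the set
$$S_k=\{(a,b,c,d)\in\mathbb{Z}_{\ge 0}^4:\ a+b+\max\{c,d\}\le k-1\}.$$
For $j\in[k]$, there are $k+1-j$ pairs $(a,b)$ with $a+b=k-j$, and each of them extends to $j^2$ elements of $S_k$. Thus, there are $\binom{k+1}{2}$ possible pairs $(a,b)$, and
$$|S_k|=\sum_{j=1}^k(k+1-j)j^2=\frac{k+1}{2}\binom{k+2}{3}.$$

\begin{definition}
A sequence of intervals $I_1,\dots,I_t$ is \emph{unimodal} if $I_p\cap I_r\subseteq I_q$ whenever $p<q<r$.
\end{definition}

We identify an $x$-monotone curve $\gamma$ with the function whose graph it is, and denote its domain by $I(\gamma)$. Say that $\alpha$ is \emph{below} $\beta$ if $\alpha(x)<\beta(x)$ for every $x\in I(\alpha)\cap I(\beta)$. In particular, curves with disjoint domains are below each other. By the intermediate value theorem, two curves are disjoint exactly when one of them is below the other.

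A \emph{stack} is a sequence of curves, each below the next. Consider a step of a stack, from a curve with domain $[L,R]$ to a curve with domain $[L',R']$. We call it
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\emph{growing} & if $L'\le L$, $R'\ge R$; & a \emph{right shift} & if $L'\ge L$, $R'\ge R$;\\
\emph{shrinking} & if $L'\ge L$, $R'\le R$; & a \emph{left shift} & if $L'\le L$, $R'\le R$.
\end{tabular}
\end{center}
Every step is of at least one of these four kinds.

\begin{lemma}\label{stack}
Suppose that a stack $\gamma_1,\dots,\gamma_t$ consists of growing steps, followed by shifts in a single direction, followed by shrinking steps, where any of the three groups may be empty. Then $\gamma_1,\dots,\gamma_t$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Whichever the direction of the shifts, the left endpoints of the domains first weakly decrease and then weakly increase, while the right endpoints first weakly increase and then weakly decrease. Hence, the sequence of domains is unimodal. If $p<r$ and $x\in I(\gamma_p)\cap I(\gamma_r)$, then all of $\gamma_p,\dots,\gamma_r$ are defined at $x$, and $\gamma_p(x)<\gamma_{p+1}(x)<\dots<\gamma_r(x)$.
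\end{proof}

\begin{proof}[Proof of Theorems~\ref{upper1} and~\ref{upper2}]
Let the disjointness graph of $\mathcal{C}$ have clique number $k$. All stacks below are taken from $\mathcal{C}$. By Lemma~\ref{stack}, a stack of the form described there has at most $k-1$ steps. For $\gamma\in\mathcal{C}$, let
\begin{itemize}
\item $a(\gamma)$ be the largest number of steps in a stack of growing steps that ends at $\gamma$;
\item $b(\gamma)$ be the largest number of steps in a stack of shrinking steps that starts at $\gamma$;
\item $c(\gamma)$, respectively $d(\gamma)$, be the largest number of steps in a stack of right shifts, respectively left shifts, that ends at $\gamma$ and uses only curves with the same values of $a$ and $b$ as $\gamma$.
\end{itemize}

The map $(a,b,c,d)$ is a proper coloring. Indeed, let $\alpha$ be below $\beta$. If the step from $\alpha$ to $\beta$ is growing, then $a(\alpha)<a(\beta)$. If it is shrinking, then $b(\alpha)>b(\beta)$. So if $a$ and $b$ do not distinguish $\alpha$ from $\beta$, then the step is a shift, and $c(\alpha)<c(\beta)$ or $d(\alpha)<d(\beta)$.

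Next, take a stack of $c(\gamma)$ right shifts as in the definition of $c(\gamma)$. Its first curve has the same value of $a$ as $\gamma$, so we can put $a(\gamma)$ growing steps before it. We can also put $b(\gamma)$ shrinking steps after it. Therefore, $a(\gamma)+c(\gamma)+b(\gamma)\le k-1$, and the same holds with $d$ in place of $c$. All colors belong to $S_k$, which proves Theorem~\ref{upper2}.

If the curves are grounded, then any two domains are nested, so every step is growing or shrinking. In this case $(a,b)$ alone is a proper coloring, which proves Theorem~\ref{upper1}.
\end{proof}

\section{From intervals to curves}\label{sect:curves}

We first recall Zykov's construction~\cite{Z}. A single vertex counts as a directed path.

\begin{lemma}\label{zykov}
For every $m\ge1$, there is a finite directed graph $D_m$, with a \emph{level} $h(v)\in[m]$ assigned to each vertex $v$, such that

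(i) the level strictly increases along every edge;

(ii) for any vertices $u$ and $v$, there is at most one directed path from $u$ to $v$;

(iii) the underlying graph has chromatic number at least $m$.
\end{lemma}

\begin{proof}
Let $D_1$ be a single vertex. For $m\ge2$, take the disjoint union of $D_1,\dots,D_{m-1}$. For every choice of one vertex from each of these graphs, add a new vertex of level $m$, with an edge coming into it from each chosen vertex. Clearly, (i) holds.

No edge leaves a new vertex. A directed path from $D_i$ to a new vertex $v$ must therefore stay in $D_i$ until its last edge, which starts at the only neighbor of $v$ in $D_i$. This gives (ii) by induction.

In a proper coloring, $D_i$ receives at least $i$ colors. So we can successively pick vertices of distinct colors from $D_1,\dots,D_{m-1}$. The new vertex joined to them needs an $m$th color, which gives (iii).
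\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{realize}
Let $J_1,\dots,J_m$ be closed intervals with integer endpoints, each containing $[0,1]$. Suppose that this sequence has no unimodal subsequence with more than $k$ terms. Then there is a finite family of $x$-monotone curves, with domains among $J_1,\dots,J_m$, whose disjointness graph $G$ satisfies $\omega(G)\le k$ and $\chi(G)\ge m$.
\end{lemma}

\begin{proof}
Name the vertices of $D_m$ by $1,\dots,n$, in nondecreasing order of level, and put $I_v=J_{h(v)}$. Call the multiples of $\frac{1}{n+1}$ \emph{grid points}. A grid point is either an integer, or it can be written uniquely as $x=j+\frac{w}{n+1}$, where $j$ is an integer and $w$ is a vertex. In the second case, say that a vertex $v$ is \emph{lifted at $x$} if there is a directed path from $w$ to $v$ such that $x\in I_z$ for every vertex $z$ of this path. No vertex is lifted at an integer.

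Define the curve $\gamma_v$, with domain $I_v$, by setting
$$\gamma_v(x)=\begin{cases} v+n &\mbox{if $v$ is lifted at $x$,}\\ v &\mbox{otherwise}\end{cases}$$
at the grid points $x\in I_v$, and interpolating linearly between consecutive grid points. These curves are distinct, as $\gamma_v(0)=v$. Let $G$ be their disjointness graph.

Let $uv$ be an edge of $D_m$, directed from $u$ to $v$, and let $x\in I_u\cap I_v$ be a grid point. We have $u<v$, and if $u$ is lifted at $x$, then so is $v$. Thus, $\gamma_u(x)<\gamma_v(x)$. By linearity, $\gamma_u$ is below $\gamma_v$. It follows from (iii) that $\chi(G)\ge m$.

To bound the clique number, we show that curves can be disjoint only along directed paths.

\begin{claim}\label{path}
If $\gamma_u$ is below $\gamma_v$, then $D_m$ contains a directed path from $u$ to $v$, and every vertex $z$ of this path satisfies $I_u\cap I_v\subseteq I_z$.
\end{claim}

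Indeed, $I_u\cap I_v$ is a nonempty union of intervals $[j,j+1]$ with $j\in\mathbb{Z}$. Fix one of them, and let $x=j+\frac{u}{n+1}$. The vertex $u$ is lifted at $x$, so $\gamma_v(x)>\gamma_u(x)>n$, and $v$ is lifted as well. This gives a directed path from $u$ to $v$ whose vertices $z$ satisfy $x\in I_z$. As $I_z$ has integer endpoints, they satisfy $[j,j+1]\subseteq I_z$. By (ii), we get the same path for every $j$, which proves the claim.

Now let $v_1<\dots<v_t$ be vertices whose curves are pairwise disjoint. Comparing the values at $0$, we see that $\gamma_{v_p}$ is below $\gamma_{v_q}$ for all $p<q$. By Claim~\ref{path}, there is a directed path from $v_p$ to $v_q$, so that $h(v_1)<\dots<h(v_t)$. For $p<q<r$, the path from $v_p$ to $v_q$ followed by the path from $v_q$ to $v_r$ is the unique directed path from $v_p$ to $v_r$. It passes through $v_q$, so Claim~\ref{path} yields $I_{v_p}\cap I_{v_r}\subseteq I_{v_q}$. Hence, $J_{h(v_1)},\dots,J_{h(v_t)}$ is a unimodal subsequence, and $t\le k$.
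\end{proof}

\section{Choosing the intervals\\--Proofs of Theorems~\ref{lower1} and~\ref{lower2}}\label{sect:intervals}

To each \emph{label} $(a,b,c,d)\in S_k$, assign the closed interval with
$$\mbox{center }\; kc-d \qquad\mbox{and}\qquad \mbox{radius }\; k^2(ka+b+1).$$
List these intervals in the lexicographic order of the vectors $(a,-b,c,d)$. For example, for $k=2$ the list is
$$[-8,8],\quad [-4,4],\quad [-5,3],\quad [-2,6],\quad [-3,5],\quad [-12,12].$$
All centers lie between $-(k-1)$ and $k^2-k$, and all radii are at least $k^2$. Hence, every interval contains $[-1,1]$.

\begin{lemma}\label{intervals}
This list has no unimodal subsequence with more than $k$ terms.
\end{lemma}

\begin{proof}
A step from one interval to a later one is called an $a$-, $b$-, $c$-, or $d$-step, according to the first coordinate in which their labels differ. Recall that all coordinates lie between $0$ and $k-1$. An $a$-step increases the radius by at least $k^2$, and a $b$-step decreases it by at least $k^2$, while the center always moves by less than $k^2$. A $c$-step keeps the radius and moves the center to the right. A $d$-step keeps the radius and moves the center to the left. So in every step, each endpoint moves strictly away from $0$ (``out'') or strictly toward $0$ (``in''), as follows.
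\begin{center}
\begin{tabular}{l|cccc}
 & $a$-step & $c$-step & $d$-step & $b$-step\\ \hline
left endpoint & out & in & out & in\\
right endpoint & out & out & in & in
\end{tabular}
\end{center}

Consider a unimodal subsequence. An endpoint cannot move in at one step and out at the next, for then the middle interval would miss a point common to its two neighbors. Thus, once an endpoint has moved in, it keeps moving in. By the table, the subsequence consists of three groups of steps, possibly empty: first $a$-steps, then only $c$-steps or only $d$-steps, and finally $b$-steps.

Let $(a,b,c,d)$ be the label reached after the first two groups. The first coordinate increases at each step of the first group and is constant in the second, so the first group has at most $a$ steps. Throughout the second group, one of the last two coordinates increases at each step, so this group has at most $\max\{c,d\}$ steps. The second coordinate decreases at each step of the third group, so this group has at most $b$ steps. In total, there are at most $a+\max\{c,d\}+b\le k-1$ steps.
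\end{proof}

\begin{proof}[Proof of Theorems~\ref{lower1} and~\ref{lower2}]
Apply Lemma~\ref{realize} to the whole list. We obtain curves meeting the $y$-axis whose disjointness graph has $\omega\le k$ and $\chi\ge|S_k|=\frac{k+1}{2}\binom{k+2}{3}$.

For grounded curves, keep only the $\binom{k+1}{2}$ intervals with $c=d=0$, and replace each of them by its right half. These intervals are symmetric about $0$, so halving them does not change which subsequences are unimodal. Lemma~\ref{realize} now gives grounded curves with $\omega\le k$ and $\chi\ge\binom{k+1}{2}$.

The bounds in Theorems~\ref{upper1} and~\ref{upper2} are strictly increasing in $k$. Therefore, in both cases, both inequalities are equalities.
\end{proof}

\section{Concluding remarks}

The explicit construction has a price. The size of $D_m$ is doubly exponential in $m$, whereas the random construction of~\cite{PT} for Theorem~\ref{lower2} needs only $2^{O(k^4\log k)}$ curves. Any smaller directed graph with properties (i)--(iii) can be used in place of $D_m$.

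The proof of Theorem~\ref{upper2} also applies to compact convex sets. Let $I(\alpha)$ be the projection of $\alpha$ to the $x$-axis, and say that $\alpha$ is below $\beta$ if, on every vertical line meeting both, all points of $\alpha$ are lower than all points of $\beta$. Two disjoint compact convex sets are strictly separated by a line, so one of them is below the other, and the rest of the argument is unchanged. Since some color class contains at least a $1/\chi$ fraction of the vertices, any $n$ compact convex sets, or any $n$ $x$-monotone curves, include at least $((12-o(1))n)^{1/5}$ members that are pairwise disjoint or pairwise intersecting. The corresponding bound in~\cite{PT} has $2$ in place of $12$.

Our curves oscillate many times, and the construction gives no information on the following question.

\begin{problem}
Can a disjointness graph of convex sets in the plane have clique number $k$ and chromatic number $\Omega(k^4)$?
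\end{problem}

\end{document}
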